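\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\tc}{\tilde{\mathcal{C}}}
\newcommand{\tu}{\tilde{\mathcal{U}}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Frobenius manifolds without generation at the base point]
{A construction of logarithmic Frobenius manifolds without generation at the base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

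\begin{abstract}
The construction theorem of Hertling, Manin and Reichelt is extended to arbitrary reduced
divisors and to initial data whose generation condition fails on a proper analytic subset $Z$.
The Frobenius manifold is always unique, and it exists if $Z$ has codimension at least two.
This bound is optimal. In codimension one we give a necessary and sufficient condition for
existence. If the spectral cover is normal and $Z$ contains no component of the polar divisor,
the condition is that the spectral cover is immersed.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent A Frobenius manifold with logarithmic poles induces on a transversal submanifold $M$
a logarithmic Frobenius type structure. This is a vector bundle $K$ carrying, among other data,
a Higgs field $\calc$, an endomorphism $\calu$ and a flat section $\xi$. The construction theorem
of Reichelt \cite[theorem 1.12]{Re} goes in the opposite direction. It carries a theorem of
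Hertling and Manin \cite{HM}, which builds on work of Malgrange \cite{Mal} and Dubrovin
\cite{Du}, over to poles along a normal crossing divisor. Its injectivity and eigenvector
conditions are necessary for the conclusion. The remaining hypothesis is the generation
condition (GC): at the base point, $\xi$ has to generate the fibre of $K$ under $\calc$ and
$\calu$. If $Z\subset M$ is the analytic set where generation fails, then (GC) says $0\notin Z$.\\[5pt]

\noindent In this paper we only assume $Z\neq M$, and the polar divisor $D$ may be any reduced
divisor. We show that the Frobenius manifold is unique, and that it exists whenever
$\operatorname{codim}Z\geq2$. In general it exists if and only if certain recursively defined
tensors $\Gamma_1,\Gamma_2,\ldots$ on $M$ have no poles (theorem \ref{T:main}). The tensor
$\Gamma_1$ is a multiplication on $K$, and (GC) asks that its spectrum $\Sigma$ be
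\emph{embedded} by the eigenvalues of $\calc$ and $\calu$. Suppose that $\Sigma$ is normal and
that $Z$ contains no component of $D$. We prove that the infinitely many conditions then reduce
to one: the smooth part of $\Sigma$ has to be \emph{immersed} over $M\setminus D$.\\[5pt]

\noindent One might hope that $Z\neq M$ alone implies existence. This is false. For every
hypersurface $H$ and every $N$ there is a structure with $Z=H$ whose first pole occurs in
$\Gamma_{N+1}$ (proposition \ref{P:sharp}). So the codimension bound is optimal, and no test of
bounded order decides existence in general. We do not know whether there is an explicit finite
test for all reduced $\Sigma$.\\[5pt]

\noindent The later existence results closest to ours, those of Iritani
\cite[proposition 5.8]{Ir} and of Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ}, assume
generation at the base point. In \cite{HLYZZ}, formal unfoldings over a domain are shown to be
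unique if generation holds over its fraction field. Our uniqueness statement rests on the same
observation. Li, Liu, Yu and Zhang \cite{LLYZ} prove convergence of a given formal potential by
Cauchy's formula on a circle which avoids a non-generating value of an equivariant parameter.
Our convergence step uses the same device. Coalescing eigenvalues in the semisimple case were
studied by Cotti, Dubrovin and Guzzetti \cite{CDG}, Sabbah \cite{Sa} and Cotti \cite{Co}, and
lemma \ref{L:simple} is a relative of their results.\\[5pt]

\noindent We close with two applications. The small quantum cohomology of the flag variety
$Fl(2,3;5)$ violates (GC) exactly at the large radius limit point, so it is covered by theorem
\ref{T:main} but not by \cite{Re}. For variations of Hodge structures of weight $w$, generation
at a general point reduces the existence problem to the tensors $\Gamma_k$ with $k\leq w-5$.

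\section{Unfoldings of Frobenius type structures}

We first fix the definitions. Then we attach to a Frobenius type structure a canonical formal
unfolding with meromorphic coefficients. The construction theorem is proved by studying its poles.

\subsection{Definitions}
Let $M$ be a small connected neighbourhood of $0\in\mc^m$, $m\geq1$. Let $D\subset M$ be a
reduced divisor, possibly empty, and $\Theta$ the sheaf of vector fields tangent to $D$.

\begin{definition}
A \emph{logarithmic Frobenius type structure} consists of a holomorphic vector bundle $K$ of rank
$n$, a flat connection $\nabla_X$ and a Higgs field $\calc_X$, both defined for $X\in\Theta$,
endomorphisms $\calu,\calv$ and a nondegenerate symmetric pairing $g$. Here $g$ and $\calv$ are
flat, $\calv$ is skew-adjoint, the $\calc_X$ and $\calu$ are self-adjoint and commute, and
\begin{equation}\label{E:fts}
\nabla_X(\calc_Y)-\nabla_Y(\calc_X)=\calc_{[X,Y]},\qquad
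\nabla_X(\calu)=[\calc_X,\calv]-\calc_X .
\end{equation}
We include in the data a flat holomorphic section $\xi$ satisfying the eigenvector condition
(EC) $\calv\xi=\frac d2\xi$, $d\in\mc$.
\end{definition}

Put $\theta(X):=-\calc_X\xi$. The injectivity condition (IC) says that $\theta$ is injective on
the fibre $\Theta_0/\mathfrak m_0\Theta_0$. It implies that $\Theta$ is free near $0$ and that
$\theta$ identifies it with a subbundle of $K$.

Let $\cala$ be the $\calo_M$-algebra generated by the $\calc_X$ and $\calu$, and let
$\cala(p)\subset\End(K_p)$ be the algebra of its values at $p$. The set
\[
Z:=\{p\in M\mid \cala(p)\,\xi(p)\neq K_p\}
\]
is analytic. \textbf{Throughout this section we assume $Z\neq M$.}

\begin{definition}
A \emph{logarithmic Frobenius manifold} is a pair $(\tilde M,\tilde D)$ whose logarithmic vector
fields are the sections of a vector bundle $\tilde T$, together with a Frobenius structure
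$(\circ,e,E,g)$ on $\tilde M\setminus\tilde D$ which extends holomorphically to $\tilde T$, with
$g$ nondegenerate. By Koszul's formula the Levi-Civita connection $\nabla$ is logarithmic. Thus
$\tilde T$ carries a logarithmic Frobenius type structure, with $\calc_X=-X\circ$, $\calu=E\circ$,
$\calv=\nabla E-\frac{2-d}{2}$ and $\xi=e$.

An \emph{extension} of a structure on $(M,0)$ is a germ of a logarithmic Frobenius manifold with
an embedding $i:M\to\tilde M$ and an isomorphism $j:K\to i^*\tilde T$ of logarithmic Frobenius
type structures. As in the unfoldings of \cite{Re}, the triple $(\tilde M,\tilde D,i(M))$ is
required to be isomorphic to $(M\times\mc^l,D\times\mc^l,M\times\{0\})$.
\end{definition}

We use the \emph{isomorphism case} of the construction theorem \cite[proposition 1.11]{Re}: if
$\theta:\Theta\to\calo(K)$ is an isomorphism, then it identifies the given structure with that of
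a logarithmic Frobenius manifold on $(M,D)$. The axioms need only be checked on $M\setminus D$,
so the type of $D$ plays no role here.

\begin{lemma}\label{L:linear}
\textup{(a)} Holomorphic endomorphisms of $K$ which commute with $\cala$ are self-adjoint.

\textup{(b)} Let $P$ be a holomorphic projector commuting with $\cala$ on an open subset of
$M\setminus D$. Suppose that $\calu$ and $-\calc_X$ have single eigenvalues $u$ and $c(X)$ on its
image. Then $c=du$.
\end{lemma}
\begin{proof}
(a) For $p\notin Z$ the module $K_p$ is cyclic, so $\cala(p)$ is its own centralizer.

(b) The endomorphism $\nabla_XP$ exchanges the image and the kernel of $P$, so
$\tr(\calu\,\nabla_XP)=0$. Moreover $\tr(P[\calc_X,\calv])=0$. Now \eqref{E:fts} gives
$X\tr(P\calu)=-\tr(P\calc_X)$.
\end{proof}

\subsection{The canonical unfolding}
An \emph{unfolding} at $p\in M$ is a structure on the germ $(M\times\mc^l,(p,0))$, with divisor
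$D\times\mc^l$, which restricts to the given one. Let $y=(y_\alpha)$ be coordinates on $\mc^l$.
By parallel transport in $y$ we may assume that $K,\nabla,\calv,g,\xi$ are pulled back from $M$.
By \eqref{E:fts} the remaining data are
\begin{equation}\label{E:gamma}
\tc_X=\calc_X+\nabla_X\Gamma,\qquad F_\alpha:=\tc_{\p_\alpha}=\p_\alpha\Gamma,\qquad
\tu=\calu+[\Gamma,\calv]-\Gamma
\end{equation}
for a unique self-adjoint $\Gamma$ with $\Gamma|_{y=0}=0$. Conversely, such a $\Gamma$ defines an
unfolding as soon as the operators \eqref{E:gamma} commute. We call $f:=-\Gamma\xi$ the
\emph{displacement} of the unfolding.

The next lemma is essentially due to Hertling and Manin \cite{HM}. We include a proof because we
need it without (IC), and part (a) also without (GC).

\begin{lemma}\label{L:HM}
Let $p\notin D$. Choose coordinates $t_i$ and a flat frame near $p$, and write
$\tc_i=\tc_{\p_{t_i}}$.

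\textup{(a)} Let $l=1$. Let $F$ be a linear combination of words in the $\tc_i$ and $\tu$, whose
coefficients are holomorphic functions of $t$, $y$ and the entries of these matrices. Then
$\p_y\Gamma=F$, $\Gamma|_{y=0}=0$ has a holomorphic solution, and it defines an unfolding.

\textup{(b)} If $p\notin Z$, then every holomorphic section $f(t,y)$ with $f(t,0)=0$ is the
displacement of a unique unfolding at $p$.
\end{lemma}
\begin{proof}
(a) The solution exists by the Cauchy--Kovalevski theorem. From \eqref{E:fts} and
\eqref{E:gamma} we obtain
\begin{align*}
\p_y[\tc_i,\tc_j]&=\p_{t_i}[F,\tc_j]-\p_{t_j}[F,\tc_i],\\
\p_y[\tc_i,\tu]&=\p_{t_i}[F,\tu]+[[\tc_i,F],\calv]-2[\tc_i,F].
\end{align*}
Suppose that modulo $y^k$ the $\tc_i$ and $\tu$ commute and $\Gamma$ is self-adjoint. This is true
for $k=1$. Then modulo $y^k$ the matrix $F$ is self-adjoint and commutes with the $\tc_i$ and
$\tu$. By the two identities and $\p_y\Gamma=F$, the supposition holds modulo $y^{k+1}$.

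(b) Choose words $G_1,\ldots,G_n$ in the $\calc_X$ and $\calu$ such that the $G_j\xi$ form a basis
at $p$. Let $\tilde G_j$ be the same words in the $\tc_X$ and $\tu$. An operator commuting with the
$\tilde G_j$ is determined by its value on $\xi$. So every unfolding with displacement $f$ satisfies
\begin{equation}\label{E:rec}
\p_\alpha\Gamma=\sum_j a_{\alpha j}\tilde G_j,\qquad\text{where}\qquad
\sum_j a_{\alpha j}\tilde G_j\xi=-\p_\alpha f .
\end{equation}
This determines $\Gamma$ modulo $(y)^{k+1}$ from $\Gamma$ modulo $(y)^k$, which proves uniqueness.
Existence follows by applying (a) to \eqref{E:rec}, one variable $y_\alpha$ at a time.
\end{proof}

Choose a holomorphic frame $b_1,\ldots,b_n$ of $K$ and take as displacement the tautological
section $v=\sum y_\alpha b_\alpha$. Over $M\setminus(D\cup Z)$ we obtain the \emph{canonical
unfolding}
\[
\Gamma=\sum_{k\geq1}\Gamma_k(v),\qquad\Gamma_k\ \text{homogeneous of degree }k\text{ in }v\in K .
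\]
By uniqueness it does not depend on the frame. Near any point of $M$ we can run the recursion
\eqref{E:rec} with words $G_j$ for which $\Delta:=\det(G_1\xi,\ldots,G_n\xi)$ is not identically
zero. The only denominators which occur are powers of $\Delta$. Hence the $\Gamma_k$ are
meromorphic on $M$ and holomorphic on $M\setminus Z$, including the points of $D\setminus Z$.
Let $\Pi$ be the union of their polar sets. A polar set has pure codimension one, so
\begin{equation}\label{E:pi}
\Pi\ \text{is a union of irreducible components of $Z$ of codimension one.}
\end{equation}

Outside $Z$, the operator $-\Gamma_1(a)$ is the element of $\cala$ which maps $\xi$ to $a$. So
$a\circ b:=-\Gamma_1(a)b$ is a commutative, associative multiplication with unit $\xi$. Suppose
that it is holomorphic. Then $\cala$ is a subalgebra of $(\calo(K),\circ)$, and we have the finite
flat \emph{spectral cover} $\Sigma:=\operatorname{Specan}(\calo(K),\circ)\to M$. The functions
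$\theta(X)$ and $\calu\xi$ on $\Sigma$ define a map
\[
\lambda:\Sigma|_{M\setminus D}\longrightarrow T^*M\times\mc .
\]
We call $\sigma\in\Sigma|_{M\setminus D}$ \emph{bad} if $\lambda$ is not an immersion at $\sigma$
(that is, not injective on the Zariski tangent space), or if $\lambda(\sigma)=\lambda(\sigma')$
for some $\sigma'\neq\sigma$. A point of $M\setminus D$ lies in $Z$ exactly if there is a bad point
over it.

\subsection{The general case}

\begin{theorem}\label{T:main}
Let a logarithmic Frobenius type structure along a reduced divisor $D\subset(M,0)$ be given, with
a flat section $\xi$ satisfying \textup{(IC)} and \textup{(EC)}. Assume $Z\neq M$.
\begin{enumerate}
\item Any two extensions are related by a unique isomorphism compatible with $i$ and $j$.
\item An extension exists if and only if no $\Gamma_k$ has a pole along a component of $(Z,0)$ of
codimension one. In particular it exists if $\operatorname{codim}Z\geq2$.
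\item Suppose that $\Gamma_1$ is holomorphic and that $Z$ contains no component of $D$. Suppose
that $\Sigma$ is normal or, more generally, that outside an analytic subset of $M$ of codimension
at least two all bad points are smooth points of $\Sigma$. Then an extension exists if and only
if $\lambda$ is an immersion at all smooth points of $\Sigma|_{M\setminus D}$.
\end{enumerate}
\end{theorem}

Theorem 1.12 of \cite{Re} is the case where $Z$ is empty and $D$ has normal crossings. The proof
has three steps. The first two are local and do not use (IC).\\[4pt]
\textbf{(A)} Formal symmetries of the structure may be used as additional generators. We construct
such symmetries where unramified sheets of $\Sigma$ meet in $T^*M\times\mc$.\\[4pt]
\textbf{(B)} A one-parameter unfolding moves the meeting points of the sheets away from the
ramification points. This reduces smooth immersed sheets to unramified ones.\\[4pt]
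\textbf{(C)} If $\Pi$ is empty, the canonical unfolding converges and yields an extension.
Conversely, every extension yields the canonical unfolding through its exponential map.\\[8pt]

\noindent\textbf{(A)} By \eqref{E:fts} the operators
\begin{equation}\label{E:conn}
\nabla_X+z^{-1}\calc_X,\qquad z\p_z+z^{-1}\calu-\calv
\end{equation}
form a flat connection. A \emph{formal symmetry} at $p$ is a series
$\varphi=\sum_{k\geq0}\varphi_kz^k$ of germs of holomorphic endomorphisms of $K$ which commutes
with them.

\begin{lemma}\label{L:sym}
Suppose that $\xi(p)$ generates $K_p$ under $\cala(p)$ together with the values $\varphi_0(p)$ of
finitely many formal symmetries. Then $p\notin\Pi$.
\end{lemma}
\begin{proof}
Let $R$ be the field of meromorphic germs at $p$. The canonical unfolding is defined over
$R[[y]]$. Its connection \eqref{E:conn} is flat, so each $\varphi$ extends to a matrix
$\tilde\varphi$ over $R((z))[[y]]$ with
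\begin{equation}\label{E:phi}
\p_\alpha\tilde\varphi=-z^{-1}[F_\alpha,\tilde\varphi].
\end{equation}
The commutators of $\tilde\varphi$ with $\nabla_X+z^{-1}\tc_X$ and $z\p_z+z^{-1}\tu-\calv$ also
solve \eqref{E:phi}. They vanish at $y=0$, hence identically.

Suppose that modulo $(y)^k$ the series $\tilde\varphi$ contains no negative power of $z$. The
coefficients of $z^{-1}$ in these commutators show that, modulo $(y)^k$, $\tilde\varphi_0$
commutes with the $\tc_X$ and $\tu$. By \eqref{E:rec} it then commutes with the $F_\alpha$ modulo
$(y)^k$. By \eqref{E:phi} there is no negative power of $z$ modulo $(y)^{k+1}$. By induction we get
\begin{equation}\label{E:phi2}
[F_\alpha,\tilde\varphi_0]=0,\qquad
\p_\alpha\tilde\varphi_j=-[F_\alpha,\tilde\varphi_{j+1}]\quad(j\geq0).
\end{equation}
Now choose words $G_j$ in the $\calc_X$, $\calu$ and the $\varphi_0$ such that the $G_j\xi$ form a
basis at $p$. The $F_\alpha$ commute with the extended words $\tilde G_j$, so
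$F_\alpha\tilde G_j\xi=-\tilde G_jb_\alpha$. Therefore, if $\Gamma$ and all $\tilde\varphi_j$ have
holomorphic coefficients modulo $(y)^k$, so have the $F_\alpha$. By \eqref{E:gamma} and
\eqref{E:phi2}, $\Gamma$ and all $\tilde\varphi_j$ then have holomorphic coefficients modulo
$(y)^{k+1}$.
\end{proof}

\begin{lemma}\label{L:simple}
Let $p\notin D$. Suppose that near $p$ there is a decomposition
$K=K'\oplus L_1\oplus\cdots\oplus L_s$ into $\cala$-invariant subbundles, with all $L_i$ of rank
one, such that
\begin{itemize}
\item[(i)] the projector onto $K'_p$ belongs to $\cala(p)$,
\item[(ii)] $\xi(p)$ generates $K_p$ under $\cala(p)$ and the projectors onto the $L_{i,p}$.
\end{itemize}
Then $p\notin\Pi$.
\end{lemma}
\begin{proof}
By lemma \ref{L:sym} it suffices to show that the projector onto $L_1$ is the constant term of a
formal symmetry. By lemma \ref{L:linear} the decomposition is orthogonal, and there are generators
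$e_i$ of $L_i$ with
\[
g(e_i,e_i)=1,\qquad \calu e_i=u_ie_i,\qquad \calc_Xe_i=-X(u_i)e_i .
\]
By (i), near $p$ no joint eigenvalue of $\cala$ on $K'$ occurs on an $L_i$. Outside $Z$ the joint
eigenvalues on the $L_i$ are distinct, because the fibre of $K$ is cyclic. On a dense open set the
generalized joint eigenspaces form subbundles, and by lemma \ref{L:linear}(b) different ones have
different functions $u$. Hence $u_i-u_j\not\equiv0$ for $i\neq j$, and $u_1$ is generically a
simple eigenvalue of $\calu$.

\emph{The formal solution.} As in the semisimple theory \cite{Du}, there is a unique series
$\psi=\sum_{k\geq 0}\psi_kz^k$ of meromorphic sections with $\psi_0=e_1$ and
\begin{equation}\label{E:psi1}
(\calu-u_1)\psi_{k+1}=(\calv-k)\psi_k\qquad(k\geq0).
\end{equation}
Indeed, \eqref{E:psi1} is solvable for $\psi_{k+1}$ if and only if $g((\calv-k)\psi_k,e_1)=0$.
Since $g(\calv e_1,e_1)=0$, this holds for $k=0$, and for $k\geq1$ it fixes the $e_1$-component of
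$\psi_k$. Thus $\psi$ is killed by $Q:=z\p_z+z^{-1}(\calu-u_1)-\calv$. The same argument shows
that a power series killed by $Q$ is zero if its constant term is orthogonal to $e_1$. The operator
$\nabla_X+z^{-1}(\calc_X+X(u_1))$ commutes with $Q$ and maps $\psi$ to such a series. Hence
\begin{equation}\label{E:psi2}
(\calc_X+X(u_1))\psi_{k+1}=-\nabla_X\psi_k\qquad(k\geq0).
\end{equation}

\emph{Absence of poles.} Suppose that $\psi_k$, $k\geq1$, is the first coefficient with a pole.
Near a general point of its polar divisor choose coordinates $(t,t')$ in which this divisor is
$\{t=0\}$. Write $\psi_k=t^{-\nu}(\ell+O(t))$ with $\nu\geq1$ and $\ell\neq0$. We may assume that
each $u_i-u_j$, $i\neq j$, is a unit times a power of $t$. Let $J$ be the set of $j$ with
$u_j=u_1$ on $\{t=0\}$. By \eqref{E:psi1} and \eqref{E:psi2} for $k-1$, the vector $\ell$ is a
joint eigenvector with the same eigenvalues as $e_1$. So $\ell=\sum_{j\in J}\ell_je_j$.

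For $i\neq j$, the $(i,j)$ entry of the second equation in \eqref{E:fts} reads
\[
(u_j-u_i)\,g(\nabla_{\p_t}e_j,e_i)=\p_t(u_j-u_i)\,g(\calv e_j,e_i).
\]
For $i,j\in J$ the quotient $(u_j-u_i)/\p_t(u_j-u_i)$ is $O(t)$. Together with
$g(\calv e_i,e_i)=0$ this gives $g(\calv\ell,e_j)=0$ on $\{t=0\}$ for all $j\in J$. Therefore
\begin{equation}\label{E:lead}
g((\calv-k)\psi_k,e_j)=t^{-\nu}(-k\ell_j+O(t))\qquad(j\in J).
\end{equation}
For $j=1$ the left side vanishes, so $\ell_1=0$. For $j\in J\setminus\{1\}$ let $\mu\geq1$ be the
order of $h:=u_j-u_1$ in $t$. Pair \eqref{E:psi1} and \eqref{E:psi2} with $e_j$ and eliminate
$g(\psi_{k+1},e_j)$. The result is
\[
g((\calv-k)\psi_k,e_j)=\frac{h}{\p_th}\,g(\nabla_{\p_t}\psi_k,e_j)
=t^{-\nu}\Bigl(-\frac{\nu}{\mu}\,\ell_j+O(t)\Bigr).
\]
If $\ell_j\neq0$, comparison with \eqref{E:lead} gives $\nu=k\mu\geq\mu$. But \eqref{E:psi2} for
$k-1$ shows that $\p_th\cdot g(\psi_k,e_j)$ is holomorphic, so $\ell_j\neq 0$ also gives
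$\nu\leq\mu-1$. Hence $\ell=0$, a contradiction.

So all $\psi_k$ are holomorphic. Put $\varphi(z)a:=g(\psi(-z),a)\,\psi(z)$. By \eqref{E:psi1},
\eqref{E:psi2} and the adjointness properties of $\calc,\calu,\calv$, this commutes with the
operators \eqref{E:conn}. Its constant term is the projector onto $L_1$.
\end{proof}

\noindent\textbf{(B)} We now allow ramified sheets. The unfolding used below plays the role of the
contact transformations which put a Legendrian variety into general position in microlocal analysis.

\begin{lemma}\label{L:ram}
Let $p\notin D$ and let $\Gamma_1$ be holomorphic near $p$. Suppose that at every bad point over
$p$ the space $\Sigma$ is smooth and $\lambda$ is an immersion. Then $p\notin\Pi$.
\end{lemma}
\begin{proof}
We identify sections of $K$ with the corresponding multiplication operators.

\emph{Part (I): a normal form.} Near $p$ write $\Sigma=\Sigma_0\sqcup\Sigma'$, where $\Sigma'$ is a
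neighbourhood of the bad points over $p$ and $\Sigma_0$ one of the other points over $p$. Then
$\Sigma'$ is smooth and immersed. Some element of $\cala$ takes the value $1$ at the points of
$\Sigma_0$ over $p$ and $0$ at those of $\Sigma'$. The idempotent $\varepsilon_0$ of $\Sigma_0$ is
a spectral projector of this element, so $\varepsilon_0\in\cala$. By Nakayama's lemma
$\varepsilon_0\calo(K)=\varepsilon_0\cala$.

Suppose $p\in\Pi$. We keep $\Sigma_0$ and $\Sigma'$ and replace $p$ by a general point of $\Pi$
nearby. Then there are coordinates $(t,t')$ centred at $p$ such that $Z=\{t=0\}$ and $\Sigma'$ is
unramified outside $\{t=0\}$. So $\Sigma'$ splits into germs $\Sigma_a$, $a\geq1$, with coordinates
$(s_a,t')$ and $t=s_a^{r_a}$. Let $\varepsilon_a$ be the idempotent of $\Sigma_a$, and extend $s_a$
by zero to a section $S_a$ of $K$. As $\lambda$ is an immersion on $\Sigma_a$, we have
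$\varepsilon_a\calo(K)=\varepsilon_a\cala$. By the Nullstellensatz $t^N\varepsilon_a\in\cala$ for
some $N\geq 1$. Write
\begin{equation}\label{E:normal}
S_a^{r_a}=t\varepsilon_a,\qquad \calc_{\p_t}\varepsilon_a=c_a(t')\varepsilon_a+S_aW_a,\qquad
W_a\in\varepsilon_a\calo(K).
\end{equation}
We claim that $W_a$ is a unit on $\Sigma_a$ if $r_a\geq2$. By lemma \ref{L:linear}(b) the function
$u=\calu\xi$ satisfies $du=\theta(\p_t)\,dt+\sum_j\theta(\p_{t'_j})\,dt'_j$ on $\Sigma_a$. Hence the
$s_a$-derivatives of $t$, of $u$ and of $\theta(\p_{t'_j})=\p u/\p t'_j$ vanish on $\{s_a=0\}$.
Since $\lambda$ is an immersion, that of $\theta(\p_t)$ does not vanish. This is the claim.

\emph{Part (II): a flow.} Work in a flat frame and denote $\p_t$ by a dot. By lemma \ref{L:HM}(a)
there is a one-parameter unfolding with
\[
\p_y\Gamma=F=\tfrac12C^2,\qquad C:=\tc_{\p_t}.
\]
Let $\tilde\cala$, $\tilde Z$ and $\tilde\Pi$ be the objects attached to this structure on
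$M\times\mc$. Put $\mathcal LB:=\frac12(C\dot B+\dot BC)$. For a multiplication operator $B$ let
$\hat B$ be the holomorphic solution of $\p_y\hat B=\mathcal L\hat B$ with $\hat B|_{y=0}=B$.

We have $\p_yC=\dot F=\mathcal LC$. It follows that $\kappa:=[C,\hat B]$ satisfies
\[
\p_y\kappa=\mathcal L\kappa+\tfrac12(\kappa\dot C+\dot C\kappa),\qquad\kappa|_{y=0}=0,
\]
so $\kappa=0$. On matrices commuting with $C$ the operator $\mathcal L$ obeys the Leibniz rule.
Thus $B\mapsto\hat B$ is a ring homomorphism. From \eqref{E:fts} we get
$\p_y\tc_{\p_{t'_j}}=\mathcal L\tc_{\p_{t'_j}}$ and
$\mathcal L\tu=[F,\calv]-2F=\p_y\tu-F$. Consequently the homomorphism sends
\[
\calc_{\p_t}\mapsto C,\qquad \calc_{\p_{t'_j}}\mapsto\tc_{\p_{t'_j}},\qquad
\calu\mapsto\tu-yF,\qquad h(t,t')\mapsto h(t+yC,t').
\]
The last formula is checked directly for the coordinate functions and follows for all $h$ by
Taylor expansion. We conclude that all $\hat B$ commute with $\tilde\cala$. Moreover, if
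$B\in\cala$, then $\hat B(p')\in\tilde\cala(p')$ for $p'$ near $(p,0)$.

\emph{Part (III): the points with $y\neq0$.} Let $p'$ be such a point, close to $(p,0)$. Two
properties hold at $(p,0)$ and therefore at $p'$: the section $\xi$ generates $K$ under
$\tilde\cala$ and the $\hat\varepsilon_a$, and $\hat S_a$ has a cyclic vector in
$K_a:=\operatorname{im}\hat\varepsilon_a$. By \eqref{E:normal} we have on $K_a$
\[
\hat S_a\,(\hat S_a^{\,r_a-1}-y\hat W_a)=t+yc_a(t').
\]
Suppose that $r_a\geq2$ and that $\hat S_a(p')$ has a nonzero generalized kernel in $K_a$. On it
the left side is nilpotent, so the scalar on the right vanishes at $p'$. The bracket is invertible
there, so $\hat S_a(p')$ vanishes on its generalized kernel. By cyclicity this kernel has dimension
one. If $r_a=1$, then $K_a$ itself has rank one.

Near $p'$ we thus have spectral decompositions $K_a=K'_a\oplus L_a$, where $L_a$ has rank at most
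one and $\hat S_a(p')$ is invertible on $K'_a$ and zero on $L_a$. They are
$\tilde\cala$-invariant. The projector onto the fibre of $K'_a$ at $p'$ is a polynomial in
$\hat S_a^{Nr_a}(p')$. It lies in $\tilde\cala(p')$, because $S_a^{Nr_a}=t^N\varepsilon_a\in\cala$.
Also $\hat\varepsilon_0(p')\in\tilde\cala(p')$. So lemma \ref{L:simple} applies at $p'$ to
$K':=\operatorname{im}\hat\varepsilon_0\oplus\bigoplus_aK'_a$ and the nonzero $L_a$.

It follows that $\tilde\Pi\subset\tilde Z\cap\{y=0\}=\{t=y=0\}$ near $(p,0)$. By \eqref{E:pi},
$\tilde\Pi$ is empty there. By uniqueness in lemma \ref{L:HM}(b), the tensors $\Gamma_k$ of the
structure on $M\times\mc$ restrict on $\{y=0\}$ to those of the given structure. Hence
$p\notin\Pi$, a contradiction.
\end{proof}

\noindent\textbf{(C)} We can now prove the theorem.

\begin{proof}[Proof of theorem \ref{T:main}]
By (IC) we can choose the frame so that $b_1,\ldots,b_l$, $l=n-m$, span a complement of
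$\theta(\Theta)$.

\emph{Existence.} Suppose that all $\Gamma_k$ are holomorphic. Choose coordinates such that the
$t_1$-axis is not contained in $D\cup Z$. Then for suitable small $\epsilon,\eta$ the compact set
$\{|t_1|=\epsilon,\ |t_2|,\ldots,|t_m|\leq\eta\}$ does not meet $D\cup Z$. By lemma \ref{L:HM}(b)
and Cauchy's estimates there is a constant $c$ with $\|\Gamma_k(v)\|\leq c^k|y|^k$ on this set,
for all $k$. By the maximum principle the same bound holds for $|t_1|\leq\epsilon$. So $\Gamma$
converges near $(0,0)$, and by continuity it defines an unfolding there.

Restrict it to $y_{l+1}=\cdots=y_n=0$. The logarithmic vector fields along $D\times\mc^l$ are
freely generated by a basis of $\Theta$ and $\p_1,\ldots,\p_l$. We have
$\tilde\theta(X)=\theta(X)+\sum y_\alpha\nabla_Xb_\alpha$ and $\tilde\theta(\p_\alpha)=b_\alpha$.
So $\tilde\theta$ is an isomorphism near the origin, and the isomorphism case gives an extension.

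\emph{Necessity in \textup{(2)}.} Let an extension be given, and identify $K$ with $i^*\tilde T$.
In a frame $X_a$ of $\tilde T$ write $\nabla_{X_a}X_b=\sum\gamma_{ab}^cX_c$. The geodesic equations
\[
\frac{dx}{ds}=\sum v^aX_a(x),\qquad \frac{dv^c}{ds}=-\sum\gamma_{ab}^c(x)v^av^b
\]
are holomorphic on the total space of $\tilde T$. For small $v\in K$ let $(x(s),v(s))$ be the
solution starting at $v$. Put $\exp(v):=x(1)$, and let $\tau_s$ be the parallel transport along
the solution, defined by the holomorphic matrices $\sum_av^a(s)\gamma_{ab}^c(x(s))$. Then
\[
\Gamma'(v):=\int_0^1\tau_s^{-1}\,\calc_{v(s)}\,\tau_s\,ds
\]
is holomorphic near the zero section of $K$. Over $t\in M\setminus D$ we have $x(s)=i(t)+sv$ in
flat coordinates. There $\Gamma'$ describes the pullback by $\exp$ of the structure on $\tilde M$,
and $-\Gamma'(v)\xi=v$. By lemma \ref{L:HM}(b), $\Gamma'=\Gamma$. So all $\Gamma_k$ are
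holomorphic. We also see that, in terms of a local potential $\Phi$,
\begin{equation}\label{E:pot}
g(\Gamma_k(v)a,b)=-\tfrac1{k!}\,\p_v^k\p_a\p_b\Phi\,(i(t)).
\end{equation}

\emph{Proof of \textup{(1)}.} The isomorphism $j$ maps $\theta(X)$ to $X$. So $b_1,\ldots,b_l$ give
a basis of the normal space of $i(M)$ at $0$, and
$(t,y)\mapsto\exp(\sum_{\alpha\leq l}y_\alpha b_\alpha(t))$ is biholomorphic near the origin. The
geodesic flow is tangent to the preimage of $\tilde D$, so this map identifies $D\times\mc^l$ with
$\tilde D$. Since $\Gamma'=\Gamma$, it is an isomorphism from the extension constructed above to
the given one. An automorphism compatible with $i$ and $j$ is an isometry which fixes the points
of $M\setminus D$ together with their tangent spaces. It is therefore the identity.

\emph{Proof of \textup{(3)}.} Suppose that $\lambda$ is an immersion at the smooth points. Then
lemma \ref{L:ram} applies at a general point of each component of $Z$ of codimension one. By
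\eqref{E:pi}, $\Pi$ is empty, and an extension exists.

Conversely let an extension be given, and let $\sigma$ be a smooth point of
$\Sigma|_{M\setminus D}$. Let $\Lambda\subset T^*(\tilde M\setminus\tilde D)$ be the spectrum of the
multiplication of the extension. It has pure dimension $n$. The isomorphism $j$ is multiplicative
outside $Z$, hence everywhere. So near $\sigma$ we have $\Sigma=\Lambda\cap W$ as complex spaces,
where $W:=T^*\tilde M|_M$ has codimension $l$. Since $T_\sigma\Lambda\cap T_\sigma W$ has dimension
$n-l$, the space $\Lambda$ is smooth at $\sigma$ and transversal to $W$. Near $\sigma$ it is then
generically unramified over $\tilde M$, hence Lagrangian by lemma \ref{L:linear}(b) (compare
\cite{He}). The kernel of the differential of $W\to T^*M$ is the symplectic orthogonal
$(T_\sigma W)^\perp$, and
\[
T_\sigma\Lambda\cap(T_\sigma W)^\perp=(T_\sigma\Lambda+T_\sigma W)^\perp=0 .
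\]
So $\lambda$ is an immersion at $\sigma$.
\end{proof}

\begin{remark}
Divisors without normal crossings do occur. For $D=\{x^2=y^3\}$ the sheaf $\Theta$ has the basis
$X=3x\p_x+2y\p_y$, $Y=3y^2\p_x+2x\p_y$, with $[X,Y]=Y$. The metric with $g(X,Y)=1$ and
$g(X,X)=g(Y,Y)=0$ has the flat Levi-Civita connection $\nabla_XX=-X$, $\nabla_XY=Y$,
$\nabla_YX=\nabla_YY=0$. Add orthogonally two flat isotropic sections $\xi,\zeta$ with
$g(\xi,\zeta)=1$. On $\calo\xi\oplus\Theta\oplus\calo\zeta$ put $\calu=0$,
$\calv=\operatorname{diag}(1,0,-1)$ and, for $A,B\in\Theta$,
\[
\calc_A\xi=-A,\qquad\calc_AB=-g(A,B)\zeta,\qquad\calc_A\zeta=0 .
\]
This structure satisfies (IC), and $Z$ is empty.
\end{remark}

\section{Obstructions in codimension one}

In this section we show that generation at a general point does not suffice for existence, and
that the first obstruction can have arbitrarily high order.

\begin{proposition}\label{P:sharp}
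Let $D=\{t_1\cdots t_r=0\}\subset(\mc^m,0)$, $0\leq r\leq m$. Let $H=\{h=0\}$ be any germ of a
hypersurface through $0$, and let $N\geq1$. Then there is a logarithmic Frobenius type structure
with \textup{(IC)} and $Z=H$ such that $\Gamma_1,\ldots,\Gamma_N$ are holomorphic and $\lambda$ is
an immersion, but $\Gamma_{N+1}$ has a pole along $H$. It has no extension.
\end{proposition}
\begin{proof}
Put $\rho=N+\frac52$, $d=3-\rho$ and $\delta=d-m$, so that $\delta\neq1$. Grade the algebra
\[
B_1=\mc[X_1,\ldots,X_m,Y]/(X_1^2,\ldots,X_m^2,Y^2)
\]
by $\deg X_i=1$ and $\deg Y=\delta$, and embed it diagonally in $B=B_1\times B_1$. Let
$\int:B\to\mc$ be the sum of the two coefficients of $T=X_1\cdots X_mY$, and put $g(a,b)=\int ab$.
Let $\chi_1,\chi_2$ be the characters of $B$, and put $\omega=\chi_1-\chi_2$. Then
$\omega=g(w,\cdot)$ with $w=(T,-T)$. On $\{\omega\neq0\}\subset B$ consider
\[
\Phi(x)=\tfrac16\textstyle\int x^3+\omega(x)^\rho,\qquad E(x)=x-\deg(x),
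\]
where $\deg$ is the grading operator. Then $E\Phi=(3-d)\Phi$. The multiplication defined by $\Phi$
is
\[
a\circ b=ab+\kappa\,\omega(a)\omega(b)\,w,\qquad\kappa=\rho(\rho-1)(\rho-2)\,\omega(x)^{\rho-3},
\]
and has the unit $1$. With $\chi=\frac12(\chi_1+\chi_2)$ we have
$\omega(ab)=\omega(a)\chi(b)+\chi(a)\omega(b)$. Therefore
\[
g(a\circ b,a'\circ b')=\textstyle\int aba'b'
+\kappa\bigl(\omega(a)\omega(b)\omega(a'b')+\omega(ab)\omega(a')\omega(b')\bigr)
\]
is symmetric in all four arguments. So $\circ$ is associative, and we have a Frobenius manifold
on a double cover of $\{\omega\neq0\}$.

Put $\varepsilon=(1,0)\in B$. Pull back its Frobenius type structure by
\[
x(t)=\sum_{i\leq r}\log t_i\cdot X_i+\sum_{i>r}t_iX_i+Y+h^2\varepsilon,\qquad
\omega(x(t))^{1/2}=h .
\]
Write $\vartheta_i=t_i\p_{t_i}$ for $i\leq r$ and $\vartheta_i=\p_{t_i}$ for $i>r$. Then $\kappa$
is a constant multiple of $h^{2N-1}$, and
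\[
\theta(\vartheta_i)=X_i+2h\,\vartheta_i(h)\,\varepsilon,\qquad
\calu\xi=(1-\delta)Y+h^2\varepsilon .
\]
So we get a logarithmic structure on $B\otimes\calo_M$ which satisfies (IC).

For $p\in H$ we have $\cala(p)\xi=B_1\neq B$. On the other hand, $\cala$ and the two idempotents of
$\circ$ generate $K$ at $0$, hence near $0$. In particular $\lambda$ is an immersion. The
characters of $\circ$ are $\chi_1$ and $\chi_2$, and they take the values $h^2$ and $0$ on
$\calu\xi$. So for $p\notin H$ the idempotents lie in $\cala(p)$. This proves $Z=H$.

Outside $D\cup H$ the pullback by $(t,v)\mapsto x(t)+v$ is the canonical unfolding. As in
\eqref{E:pot} we find that, for $k\geq2$, $g(\Gamma_k(v)a,b)$ is a nonzero constant multiple of
\[
h^{2(N-k)+1}\,\omega(v)^k\omega(a)\omega(b).
\]
This is holomorphic exactly for $k\leq N$. By theorem \ref{T:main}(2) there is no extension.
\end{proof}

\begin{remark}
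(a) The proposition also shows that the smoothness hypothesis in theorem \ref{T:main}(3) cannot be
omitted.

(b) Under that hypothesis the immersion condition can fail. Pull back the Frobenius manifold with
potential $\frac12x_0^2x_1+x_1^{7/2}$ by $x_0=t$, $x_1=t^2$. Then $Z=\{0\}$ and $\Sigma$ is the
smooth curve $b^2=\frac{105}8t$. The map $\lambda=(t,\,1+2tb,\,t+\frac45t^2b)$ is not an immersion
at $b=0$.

(c) Uniqueness can fail if $Z=M$. In the proof above take $\rho=4$ and $h=0$. The potentials
$\frac16\int x^3$ and $\frac16\int x^3+\omega^4$ then give two extensions of the same structure.
They are not isomorphic, since only the first has a parallel multiplication.
\end{remark}

\section{Quantum cohomology and variations of Hodge structures}

\subsection{Application to a flag variety}
Let $X=Fl(2,3;5)$. Its small quantum cohomology is a logarithmic Frobenius type structure on
$\mc^2$ with $D=\{q_1q_2=0\}$ and $\xi=1$, and it satisfies (IC). The algebra $\cala$ is generated
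by quantum multiplication with $H^2(X)$.

\begin{proposition}
For this structure $Z=\{0\}$.
\end{proposition}
\begin{proof}
Put $P=x^2+ax+a'$, $Q=x^2+cx+c'$ and $PQ=x^4+e_1x^3+\cdots+e_4$. By \cite{AS,CF}, up to the signs of
the $q_i$, the quantum ring is generated by $a,a',b,c,c'$ subject to the identity
$(x+b)PQ+q_1Q+q_2P=x^5$ in $x$. Explicitly,
\begin{gather*}
b=-a-c,\qquad e_2=b^2,\qquad e_3=-b^3-q_1-q_2,\\
e_4=-be_3-q_1c-q_2a,\qquad be_4+q_1c'+q_2a'=0 .
\end{gather*}
The classes $a,c$ span $H^2(X)$. Fix $(q_1,q_2)$ and let $A$ be the subalgebra they generate. It
contains $b$ and all $e_i$. Since $e_2=a'+c'+ac$ and $e_3=ac'+a'c$, it contains $a'+c'$ and
$(a-c)a'$. By the last relation it contains $(q_1-q_2)a'$. So $A$ is the whole ring if
$q_1\neq q_2$.

Let $q_1=q_2=q\neq0$. At a point of the spectrum with $a=c$ the relations give in turn $b=-2a$,
$a'+c'=3a^2$, $2q=5a^3$, $e_4=a^4$ and $\frac{11}2a^5=0$, which contradicts $q\neq0$. So $a-c$ is a
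unit. Its inverse lies in the finite-dimensional algebra $A$, and again $A$ is the whole ring.

At $q=0$ generation fails, because $\dim H^4(X)=4$ and $\dim H^2(X)=2$.
\end{proof}

Thus theorem \ref{T:main} constructs a logarithmic Frobenius manifold at the large radius limit
point from multiplication with divisors alone. It is the big quantum cohomology of $X$, because
the recursion \eqref{E:rec} also holds for the formal unfolding given by the Gromov--Witten
potential. That this potential converges is known, see \cite{LLYZ}.

\subsection{Application to variations of Hodge structures}
A variation of polarized Hodge structures with unipotent monodromies gives a logarithmic Frobenius
type structure with $\calu=0$ \cite[section 3.3]{Re}. If its weight is $w$ and $\xi$ generates
$\mathcal F^w$, then $d=w$. In \cite{Re} generation is required for the limiting mixed Hodge
structure. The following statement needs it only at a general point, and $Z$ may contain $D$.

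\begin{proposition}
Assume $\calu=0$, \textup{(IC)} and $Z\neq M$. Then an extension exists if and only if $\Gamma_k$
is holomorphic for $1\leq k\leq d-5$.
\end{proposition}
\begin{proof}
By \eqref{E:fts} we have $[\calc_X,\calv]=\calc_X$. So outside $Z$ the words of length $i$ in the
$\calc_X$, applied to $\xi$, span $K^i:=\ker(\calv-\frac d2+i)$, and $K=\bigoplus_{i\geq0}K^i$. By
continuity this decomposition holds on all of $M$. As $\calv$ is skew-adjoint, $d$ is an integer.
By (IC) we have $\calo(K^0)=\calo\xi$ and $\calo(K^1)=\theta(\Theta)$.

Near each point outside $D\cup Z$ there is an extension. For $k\geq3$ let $Y_k$ be the symmetric
tensor of $k$-th derivatives of its potential, restricted to $M$. By \eqref{E:pot} it is
meromorphic on $M$, and it is holomorphic if and only if $\Gamma_{k-2}$ is. We have
\begin{align*}
Y_3(\xi,a,b)&=g(a,b), & Y_3(\theta(X),a,b)&=-g(\calc_Xa,b),\\
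Y_{k+1}(\xi,\ldots)&=0, & Y_{k+1}(\theta(X),\ldots)&=\nabla_XY_k .
\end{align*}
The Euler field vanishes on $M$. By homogeneity, $Y_k$ vanishes on
$K^{i_1}\otimes\cdots\otimes K^{i_k}$ unless $\sum(i_j-1)=d-3$. So for $k>d-3$ every nonzero
component of $Y_k$ has an argument in $K^0$ or $K^1$. By the formulas above, $Y_k$ is then
holomorphic if $k=3$ or if $Y_{k-1}$ is holomorphic. The claim follows by induction and theorem
\ref{T:main}(2).
\end{proof}

\end{document}
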